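\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hr}{\mathrm{H}_{\mathrm r}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}

\title[Hartree-Fock type systems: a short proof]{Hartree-Fock type systems:\\
a short proof of the existence and asymptotic behavior of ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of d'Avenia, Maia and
Siciliano on the radial ground states of two Schr\"odinger equations coupled by
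a Coulomb potential and by a cooperative power nonlinearity. Existence and the
weak coupling limit come from the same compactness lemma. The semitrivial or
vectorial nature of the ground states is read off from the maximum points of
the nonlinearity on the unit circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hartree-Fock method replaces the Schr\"odinger equation of a many-electron
system by coupled equations for single-particle orbitals, which interact
through their total Coulomb potential and through an exchange term. Taking two
real orbitals and a local approximation of the exchange term, d'Avenia, Maia
and Siciliano \cite{DMS} arrived at
\begin{equation}\label{system}\tag{$\mathcal S_{\lambda,\beta}$}
\begin{cases}
-\Delta u+u+\lambda\phi_{u,v}u=|u|^{2q-2}u+\beta|v|^q|u|^{q-2}u\\
-\Delta v+v+\lambda\phi_{u,v}v=|v|^{2q-2}v+\beta|u|^q|v|^{q-2}v
\end{cases}
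\text{in }\R^3,
\qquad \phi_{u,v}:=\frac1{|\cdot|}*(u^2+v^2).
\end{equation}
For $\lambda=0$ this is the weakly coupled Schr\"odinger system, whose ground
states are described in \cite{Mandel,Correia}. Its scalar counterpart is
\begin{equation}\label{scalar}
-\Delta w+w+\lambda\phi_{w,0}\,w=\kappa|w|^{2q-2}w\quad\text{in }\R^3,
\qquad\kappa>0,
\end{equation}
for which Ruiz \cite{Ruiz} found a radial ground state when $q\in(3/2,3)$.
Further exponents and nonradial ground states of \eqref{system} have since been
studied by Sun and Wu \cite{SunWu}.

We work in $\Hr:=H^1_{\rm r}(\R^3)\times H^1_{\rm r}(\R^3)$, the space of
radial pairs. As in \cite{DMS}, a \emph{ground state} is a nonzero radial
solution with the least energy among all nonzero radial solutions. We denote by
$\G_\beta$ the set of ground states of \eqref{system} and by $\W_\kappa$ that
of \eqref{scalar}. A nonzero pair is \emph{semitrivial} if one of its
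components vanishes identically, and \emph{vectorial} otherwise.

Our purpose is to give a simpler proof of \cite[Theorem 1.1]{DMS}, which we
state as follows.

\begin{Th}\label{main}
Let $q\in(3/2,3)$, $\lambda>0$ and $\beta\ge0$. Then $\G_\beta\neq\emptyset$.
Moreover:
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{i} if $\beta=0$, every ground state is semitrivial, and
$\G_0=\{(\mathfrak w,0),(0,\mathfrak w):\mathfrak w\in\W_1\}$;
\item\label{ii} if $q\in[2,3)$ and $0<\beta<2^{q-1}-1$, every ground state is
semitrivial;
\item\label{iii} if $q\in(3/2,2)$ and $0<\beta<q-1$, every ground state is
vectorial, and
\[
\lim_{\beta\to0^+}\ \sup_{U\in\G_\beta}\operatorname{dist}_{\Hr}(U,\G_0)=0;
\]
\item\label{iv} if $q\in(3/2,2)$ and $\beta\ge q-1$, or if $q\in[2,3)$ and
$\beta>2^{q-1}-1$, every ground state is vectorial, and
\[
\lim_{\beta\to+\infty}\ \sup_{U\in\G_\beta}\|U\|_{\Hr}=0;
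\]
\item\label{v} if $q\in[2,3)$ and $\beta=2^{q-1}-1$, there are both semitrivial
and vectorial ground states.
\end{enumerate}
\end{Th}

In \cite{DMS} the set $\G_0$ is written $\{(\mathfrak w,0),(0,\mathfrak w)\}$.
No uniqueness for \eqref{scalar} is proved or assumed there, and the proof
produces some element of $\W_1$ as a limit. So $\mathfrak w$ stands for an
arbitrary scalar ground state, which we have made explicit in (\ref{i}).

Let us compare the two proofs. We keep two ideas from the earlier work: Ruiz's
scaling $t^2U(t\,\cdot)$ with the associated Nehari-Pohozaev constraint, and the
comparison, made in \cite{DMS}, of a pair $U$ with $|U|e$ for a constant unit
vector $e$. The differences are the following.

\begin{itemize}
\item In \cite{DMS}, following \cite{Ruiz}, one shows that the constraint is
regular and that the Lagrange multiplier vanishes. This takes two more
Pohozaev identities and two $4\times4$ linear systems. An alternative for the
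scalar problem is the deformation argument of \cite{TC}. Here we only
differentiate the maximum of the energy along the scaling. This device is
borrowed from the Nehari method of Szulkin and Weth \cite{SzW}; see \cite{JL}
for a version with dilations.
\item The limit $\beta\to0^+$ is obtained in \cite{DMS} from estimates of
\cite{Mandel} for the local system, an auxiliary family of ground states and a
passage to the limit in the equations. Here it is a special case of
Lemma~\ref{compact}, which also gives existence.
\item The case-by-case study of a one-variable function in
\cite[Lemma 2.4]{DMS} is replaced by one derivative and Bernoulli's inequality.
\item The one Pohozaev identity that we need is proved, in the classical way,
from the radial ordinary differential equation. No elliptic regularity theory
is required.
\end{itemize}

No result of \cite{DMS,Mandel,Ruiz} is used. In particular, the existence of
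scalar ground states is a consequence of the argument. The equality case in the
comparison of $U$ with $|U|e$ also shows that \emph{every} ground state is a
constant vector times a scalar ground state (Proposition~\ref{polar}).
Descriptions of this kind are known for other systems: see Correia
\cite{Correia} for $\lambda=0$, \cite{ACS} for a Hartree-Fock system with
logarithmic interaction, and \cite{FGS} for critical systems.

Section~\ref{sec:prel} sets up the variational problem. In
Section~\ref{sec:ex} we prove that ground states exist and describe them.
Items (\ref{i})--(\ref{v}) are deduced in
Sections~\ref{sec:small}--\ref{sec:thr}, and the Appendix contains the proof of
an elementary lemma.

\subsection*{Notations}
\begin{itemize}
\item We write $U=(u,v)$, $|U|^2=u^2+v^2$ and $\phi_U=\phi_{u,v}$. Radial
functions are also viewed as functions of $r=|x|$.
\item Integrals without a domain are over $\R^3$, $\|\cdot\|_s$ is the $L^s$
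norm, and $\|U\|^2=\|\nabla U\|_2^2+\|U\|_2^2$.
\item The parameters $q\in(3/2,3)$ and $\lambda>0$ are fixed, and we put
$p:=4q-3>3$ and $\beta_*:=2^{q-1}-1$.
\end{itemize}

\section{Preliminary results}\label{sec:prel}

For $\xi\in\R^2$ let
\[
F_\beta(\xi):=|\xi_1|^{2q}+|\xi_2|^{2q}+2\beta|\xi_1\xi_2|^q .
\]
This function is $C^1$, even, homogeneous of degree $2q$, and
$0<F_\beta(\xi)\le(1+\beta)|\xi|^{2q}$ for $\xi\ne0$. System \eqref{system}
reads $-\Delta U+(1+\lambda\phi_U)U=\frac1{2q}\nabla F_\beta(U)$, and its energy
is $I_\beta:=a+b-d_\beta$, where
\[
a(U):=\frac12\|\nabla U\|_2^2+\frac\lambda4\int\phi_U|U|^2,\qquad
b(U):=\frac12\|U\|_2^2,\qquad
d_\beta(U):=\frac1{2q}\int F_\beta(U).
\]
The energy of \eqref{scalar} is
$a(w,0)+b(w,0)-\frac{\kappa}{2q}\|w\|_{2q}^{2q}$.

We use the following standard facts.
\begin{itemize}
\item By the Sobolev and Hardy-Littlewood-Sobolev inequalities, $a,b,d_\beta$
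are of class $C^1$. By symmetric criticality \cite{Palais}, the critical points
of $I_\beta$ on $\Hr$ are the radial weak solutions of \eqref{system}.
\item The embedding $H^1_{\rm r}(\R^3)\subset L^{2q}(\R^3)$ is compact, since
$2<2q<6$ \cite{Strauss}.
\item If $U\in\Hr$, then $|U|\in H^1_{\rm r}(\R^3)$ with
$|\nabla|U||\le|\nabla U|$, and Newton's formula
$\phi_U(x)=\int|U(y)|^2/\max\{|x|,|y|\}\,dy$ holds \cite{LL}.
\end{itemize}

For $U\in\Hr\setminus\{0\}$ and $t>0$ set $U^t(x):=t^2U(tx)$. The terms
$a,b,d_\beta$ scale separately:
\begin{equation}\label{fiber}
I_\beta(U^t)=a(U)\,t^3+b(U)\,t-d_\beta(U)\,t^p .
\end{equation}
The derivative in $t$ has the sign of
\begin{equation}\label{sign}
3a(U)\,t^{3-p}+b(U)\,t^{1-p}-p\,d_\beta(U).
\end{equation}
This expression decreases from $+\infty$ to a negative limit and has negative
derivative in $t$. Its only zero $t_\beta(U)$ is therefore the unique maximum
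point of \eqref{fiber}, and it is a $C^1$ function of $U$ by the implicit
function theorem. Let
\[
\M_\beta:=\{U\in\Hr\setminus\{0\}:3a(U)+b(U)=p\,d_\beta(U)\}.
\]
Then $U^t\in\M_\beta$ if and only if $t=t_\beta(U)$. Hence
\begin{equation}\label{level}
\m_\beta:=\inf_{\M_\beta}I_\beta
=\inf_{U\in\Hr\setminus\{0\}}\ \max_{t>0}I_\beta(U^t),
\end{equation}
and in particular $\m_\beta\le\m_0$. For $U\in\M_\beta$ we have
$pI_\beta(U)=(p-3)a(U)+(p-1)b(U)$, so
\begin{equation}\label{upper}
\|U\|^2\le\frac{2p}{p-3}\,I_\beta(U).
\end{equation}
By the Sobolev inequality, for $U\in\M_\beta$ we also have
\begin{equation}\label{lower}
\tfrac12\|U\|^2\le p\,d_\beta(U)\le C(1+\beta)\|U\|^{2q},
\end{equation}
where $C$ depends only on $q$.

Finally, let $\kappa_\beta$ be the maximum of $F_\beta$ on the unit circle, let
$E_\beta$ be the set of its maximum points there, and put
$A:=\{(\pm1,0),(0,\pm1)\}$. Note that $F_\beta=1$ on $A$. The next lemma is
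proved in Appendix~\ref{app}.

\begin{Lem}\label{circle}\leavevmode
\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{ca} If $\beta=0$, or if $q\ge2$ and $\beta<\beta_*$, then
$\kappa_\beta=1$ and $E_\beta=A$.
\item\label{cb} If $q<2$ and $\beta>0$, or if $\beta>\beta_*$, then
$\kappa_\beta>1$, so $E_\beta\cap A=\emptyset$.
\item\label{cc} If $q\ge2$ and $\beta=\beta_*$, then $\kappa_\beta=1$, and
$E_\beta$ contains $A$ and $(1,1)/\sqrt2$.
\end{enumerate}
\end{Lem}

\section{Existence results}\label{sec:ex}

\subsection{A Pohozaev identity}

\begin{Lem}\label{poho}
Every solution $U\in\Hr\setminus\{0\}$ of \eqref{system} is of class $C^2$ for
$r>0$ and belongs to $\M_\beta$.
\end{Lem}

\begin{proof}
Write $\phi=\phi_U$. Being radial, $U$ is continuous for $r>0$. By Newton's
formula, $\phi$ is $C^1$ there, with $\phi'(r)=-r^{-2}\int_{|y|<r}|U|^2$. Hence
\begin{equation}\label{newton}
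-\int r\phi'|U|^2=\iint_{|y|<|x|}\frac{|U(x)|^2|U(y)|^2}{|x|}\,dx\,dy
=\frac12\int\phi|U|^2 .
\end{equation}
On $(0,\infty)$ the system takes the form
\begin{equation}\label{ode}
(r^2U')'=r^2\Big((1+\lambda\phi)U-\frac1{2q}\nabla F_\beta(U)\Big).
\end{equation}
The right-hand side is continuous, so $U$ is $C^2$ for $r>0$. Let
\[
Q:=|U'|^2-(1+\lambda\phi)|U|^2+\frac1qF_\beta(U).
\]
By \eqref{ode}, $Q'=-\frac4r|U'|^2-\lambda\phi'|U|^2$, and thus
\[
(r^3Q)'=r^2\big(3Q-4|U'|^2-\lambda r\phi'|U|^2\big).
\]
The right-hand side is integrable on $(0,\infty)$, so $r^3Q$ has finite limits
at $0$ and at $\infty$. Both limits are zero, because $r^2Q$ is integrable and
$1/r$ is not integrable at either end. Integrating and using \eqref{newton}, we
get
\[
\frac12\|\nabla U\|_2^2+\frac32\|U\|_2^2+\frac54\lambda\int\phi|U|^2
=\frac3{2q}\int F_\beta(U).
\]
Testing the system with $U$ gives
$\|U\|^2+\lambda\int\phi|U|^2=\int F_\beta(U)$. Twice this identity minus the
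previous one is $3a(U)+b(U)=p\,d_\beta(U)$.
\end{proof}

\subsection{Existence of a radial ground state}

We let $\beta$ vary in the compactness lemma, so that it also covers the limit
$\beta\to0^+$.

\begin{Lem}\label{compact}
Let $0\le\beta_n\to\beta<\infty$, and let $U_n\in\M_{\beta_n}$ satisfy
$\limsup_nI_{\beta_n}(U_n)\le\m_\beta$. Then a subsequence converges in $\Hr$
to some $U\in\M_\beta$ with $I_\beta(U)=\m_\beta$.
\end{Lem}

\begin{proof}
By \eqref{upper} the sequence is bounded. Along a subsequence, $U_n\to U$
weakly in $\Hr$, strongly in $L^{2q}$ and a.e., and the norms
$\|\nabla U_n\|_2$ and $\|U_n\|_2$ converge. Then
$d_{\beta_n}(U_n)\to d_\beta(U)$. By \eqref{lower}, $\|U_n\|$, and hence
$d_{\beta_n}(U_n)$, stays away from zero. So $U\neq0$.

Let $t=t_\beta(U)$. The norms are weakly lower semicontinuous, and Fatou's
lemma applies to the Coulomb term. Thus \eqref{fiber} gives
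\[
\m_\beta\le I_\beta(U^t)\le\liminf_nI_{\beta_n}(U_n^t)
\le\limsup_nI_{\beta_n}(U_n)\le\m_\beta,
\]
where the third inequality holds because $t_{\beta_n}(U_n)=1$. The second
inequality would be strict if $\lim\|\nabla U_n\|_2>\|\nabla U\|_2$ or
$\lim\|U_n\|_2>\|U\|_2$. Hence $U_n\to U$ in $\Hr$. By continuity
$U\in\M_\beta$, so $t=1$ and $I_\beta(U)=\m_\beta$.
\end{proof}

The first assertion of Theorem~\ref{main} is contained in the next result.

\begin{Prop}\label{exist}
For every $\beta\ge0$,
$\G_\beta=\{U\in\M_\beta:I_\beta(U)=\m_\beta\}\neq\emptyset$.
\end{Prop}

\begin{proof}
Lemma~\ref{compact} with $\beta_n=\beta$ shows that $\m_\beta$ is attained on
$\M_\beta$. Let $U$ be any minimizer and let $\Phi\in\Hr$. For small $|s|$ put
\[
g(s,t):=I_\beta\big((U+s\Phi)^t\big),\qquad \tau(s):=t_\beta(U+s\Phi).
\]
The function $g$ is $C^1$ by the explicit formula \eqref{fiber}, and $\tau$ is
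$C^1$ with $\tau(0)=1$. Since $g(s,\tau(s))\ge\m_\beta=g(0,1)$ and
$\partial_tg(0,1)=0$,
\[
0=\frac{d}{ds}g(s,\tau(s))\Big|_{s=0}=\partial_sg(0,1)=I_\beta'(U)[\Phi].
\]
So every minimizer is a solution. By Lemma~\ref{poho}, all nonzero radial
solutions lie in $\M_\beta$. Hence their least energy is $\m_\beta$, and the
ground states are exactly the minimizers.
\end{proof}

We close the section by describing all the ground states.

\begin{Prop}\label{polar}
For every $\beta\ge0$, $\G_\beta=\{we: w\in\W_{\kappa_\beta},\ e\in E_\beta\}$.
In particular $\W_{\kappa_\beta}\ne\emptyset$.
\end{Prop}

\begin{proof}
Let $e\in E_\beta$. Then $\nabla F_\beta(e)$ is parallel to $e$, and so equals
$2q\kappa_\beta e$ by homogeneity. Therefore $w\in H^1_{\rm r}(\R^3)$ solves
\eqref{scalar} with $\kappa=\kappa_\beta$ if and only if $we$ solves
\eqref{system}, and the two energies agree.

Let $U\in\G_\beta$, $\varrho:=|U|$ and $V:=\varrho e$. Then
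\begin{equation}\label{compare}
|V|=|U|,\qquad|\nabla V|=|\nabla\varrho|\le|\nabla U|,\qquad
F_\beta(V)=\kappa_\beta\varrho^{2q}\ge F_\beta(U).
\end{equation}
With $t=t_\beta(V)$ it follows that
\[
\m_\beta\le I_\beta(V^t)\le I_\beta(U^t)\le I_\beta(U)=\m_\beta .
\]
Hence $t=1$, $V\in\G_\beta$ by Proposition~\ref{exist}, and equality holds
a.e.\ throughout \eqref{compare}.

Thus $\varrho$ solves \eqref{scalar} with $\kappa=\kappa_\beta$ and has energy
$\m_\beta$. Any nonzero radial solution $w$ of that equation has energy
$I_\beta(we)\ge\m_\beta$. So $\varrho\in\W_{\kappa_\beta}$, and
$we\in\G_\beta$ for every $w\in\W_{\kappa_\beta}$. This proves the inclusion
$\supset$.

For the other inclusion we show that $U/\varrho$ is a constant in $E_\beta$. By
Lemma~\ref{poho} applied to $V$, the function $\varrho\ge0$ is a $C^2$ solution
on $(0,\infty)$ of
\[
\varrho''+\frac2r\varrho'
=\big(1+\lambda\phi_U-\kappa_\beta\varrho^{2q-2}\big)\varrho,
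\]
which we regard as a linear equation with continuous coefficients. At a zero of
$\varrho$ we would also have $\varrho'=0$, and then $\varrho\equiv0$. So
$\varrho>0$, and $\omega:=U/\varrho$ is a $C^1$ map from $(0,\infty)$ to the
unit circle. Since $|U'|^2=|\varrho'|^2+\varrho^2|\omega'|^2$, the equalities in
\eqref{compare} give $\omega'=0$ and $F_\beta(\omega)=\kappa_\beta$.
\end{proof}

\section{The case of small $\beta$}\label{sec:small}

\begin{proof}[Proof of (\ref{i}) and (\ref{ii}) of Theorem~\ref{main}]
By Lemma~\ref{circle}(\ref{ca}), $\kappa_\beta=1$ and $E_\beta=A$. Since
$\W_1=-\W_1$, Proposition~\ref{polar} gives
$\G_\beta=\{(\mathfrak w,0),(0,\mathfrak w):\mathfrak w\in\W_1\}$.
\end{proof}

\begin{proof}[Proof of (\ref{iii}) of Theorem~\ref{main}]
By Lemma~\ref{circle}(\ref{cb}) and Proposition~\ref{polar}, every ground state
is vectorial. Let $\beta_n\to0^+$ and $U_n\in\G_{\beta_n}$. Then
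$U_n\in\M_{\beta_n}$ and $I_{\beta_n}(U_n)=\m_{\beta_n}\le\m_0$. By
Lemma~\ref{compact} and Proposition~\ref{exist}, a subsequence converges in
$\Hr$ to an element of $\G_0$. As the two sequences were arbitrary, the limit in
(\ref{iii}) follows.
\end{proof}

\section{The case of large $\beta$}\label{sec:large}

\begin{proof}[Proof of (\ref{iv}) of Theorem~\ref{main}]
Again, every ground state is vectorial by Lemma~\ref{circle}(\ref{cb}) and
Proposition~\ref{polar}. Fix $W=(w,w)\in\Hr\setminus\{0\}$. As
$\beta\to+\infty$ we have $d_\beta(W)=(1+\beta)d_0(W)\to+\infty$, so the zero
$t_\beta(W)$ of \eqref{sign} tends to $0$. By \eqref{upper}, \eqref{level} and
\eqref{fiber},
\[
\frac{p-3}{2p}\sup_{U\in\G_\beta}\|U\|^2\le\m_\beta
\le a(W)\,t_\beta(W)^3+b(W)\,t_\beta(W)\longrightarrow0.\qedhere
\]
\end{proof}

\section{The threshold case $\beta=2^{q-1}-1$, $q\in[2,3)$}\label{sec:thr}

\begin{proof}[Proof of (\ref{v}) of Theorem~\ref{main}]
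Take $\mathfrak w\in\W_1$. By Lemma~\ref{circle}(\ref{cc}) and
Proposition~\ref{polar}, both $(\mathfrak w,0)$ and
$(\mathfrak w,\mathfrak w)/\sqrt2$ are ground states.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{circle}}\label{app}

On the unit circle $F_0(\xi)\le\xi_1^2+\xi_2^2=1$, with equality only on $A$.
This proves (\ref{ca}) for $\beta=0$. Next,
\[
F_\beta\Big(\frac1{\sqrt2},\frac1{\sqrt2}\Big)=\frac{1+\beta}{1+\beta_*},
\qquad
F_\beta(\cos\theta,\sin\theta)=1+2\beta\theta^q+O(\theta^2)
\quad\text{as }\theta\to0^+,
\]
which proves (\ref{cb}).

Now let $q\ge2$. Off $A$, the value of $F_\beta$ on the circle is strictly
increasing in $\beta$. So (\ref{cc}) and the rest of (\ref{ca}) follow once we
know that $F_{\beta_*}\le1$ on the circle. By symmetry and homogeneity, this
amounts to $F_{\beta_*}(1,\sqrt z)\le(1+z)^q$ for $0<z\le1$, that is,
\[
\psi(z):=z^{-q/2}\big((1+z)^q-1-z^q\big)\ge2^q-2=\psi(1).
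\]
This inequality is known (compare \cite[Lemma 2.4]{DMS} and \cite{Jameson}). To
prove it, note that
\[
\psi'(z)=\frac q2\,z^{-q/2-1}\big(1-z^q-(1-z)(1+z)^{q-1}\big).
\]
Since $q-1\ge1$, two applications of Bernoulli's inequality give
\[
1-z^q=(1-z)+z(1-z^{q-1})\le(1-z)\big(1+(q-1)z\big)\le(1-z)(1+z)^{q-1}.
\]
Hence $\psi'\le0$ on $(0,1]$, and $\psi(z)\ge\psi(1)$.\qed

\end{document}
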